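# Counting Chern numbers from dark spots in time-of-flight images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact rule for reading the Chern number of a lattice quantum Hall state from static time-of-flight images. The difference between the momentum distributions at two consecutive band fillings has isolated zeros. The Chern number is a signed count of these dark spots along one cut, and the signs follow from the positions of the spots alone. For the Hofstadter model the rule holds at every rational flux, at every hopping anisotropy and in every open gap. It also covers lattices whose Chern number is not fixed by flux and filling. We prove that the count is stable against noise and finite pixel size. The known peak-counting rules emerge as limiting cases, and we correct the one proposed for large anisotropy.

## I. Introduction

An integer quantum Hall insulator is labeled by the Chern number of its filled bands, which sets its Hall conductance [1]. This integer describes how the phases of the Bloch functions twist over the Brillouin zone. An image of a gas records only intensities, so it is not obvious that it can reveal the Chern number.

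Ultracold atoms have realized the Hofstadter model [2], and a Chern number has been measured from the drift of a cloud under a force [3]. A much simpler probe was proposed by Zhao, Bray-Ali, Williams, Spielman and Satija [4], who count the peaks of the momentum distribution in a time-of-flight (TOF) image. They argued that the count equals the Chern number in the continuum limit and at large hopping anisotropy, and noted that it can fail elsewhere. Later schemes apply more widely but need more resources. They use spin-resolved images with Raman pulses [5], combined in-situ and TOF imaging [6], quench tomography [7], or iterative phase retrieval on condensates prepared across a mesh of momenta [8].

Another approach starts from Kohmoto's observation that the Chern number is the total vorticity of the zeros of a Bloch function [9]. Such zeros appear in spectroscopic intensities [10], and their vorticities have been measured in a photonic lattice with access to complex amplitudes [11]. With intensities alone, a vortex and an antivortex are equally dark. Crystalline symmetry supplies part of the missing information. It gives the Chern number of the Haldane model modulo three [12], and it can fix vorticities and, in favorable cases, the Chern number itself [13].

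Here we show that, in a uniform magnetic field, the positions of the zeros determine the full Chern number. Let $\alpha$ be the flux per plaquette. Each dark spot counts as $+1$ or $-1$ according to the parity of the number of other spots within a distance $2\pi\alpha$ ahead of it. No phase measurement, dynamics, fit or point-group symmetry is needed. The rule holds for finite-range hopping that connects each row of the lattice to itself and to its two neighbors. It uses two images in general, and one for the lowest or highest gap.

Our main result is the parity rule, Eqs. (6) and (7). Section IV shows that the peaks of Ref. [4] are limits of the dark spots. It also shows that the $k_y$-integrated distribution has only one peak at large anisotropy when the Chern number exceeds one in magnitude. Section V gives an error tolerance, and Sec. VI proves the rule.

The proof builds on two known ideas. Thouless related pumped charge to the motion of the nodes of a solution in the gap [14]. Hatsugai related Chern numbers to zeros of Bloch functions at band edges [15]. The new step is to use magnetic translations to recover the direction in which each node moves from the measured intensity.

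## II. Lattice fermions in a synthetic magnetic field

Consider noninteracting spinless fermions on a lattice with one site per unit cell, in coordinates with unit spacing. The flux is $\alpha=p/q$, with $p,q$ coprime and $0<p<q$. We write $K=2\pi\alpha$ and use the Landau gauge $\mathbf A\propto x\,\mathbf e_y$.

A hop to an adjacent row changes $k_x$ by $\pm K$. The Hamiltonian therefore couples the $q$ plane waves $|k_x+jK,k_y\rangle$, and acts on their amplitudes $\psi_j=\psi_{j+q}$ as

$$
(H(\mathbf k)\psi)_j=\varepsilon_j\psi_j-b_je^{ik_y}\psi_{j+1}-b_{j-1}^*e^{-ik_y}\psi_{j-1}. \tag{1}
$$

Here $\varepsilon_j=\varepsilon(k_x+jK)$ and $b_j=b(k_x+jK)$. The trigonometric polynomials $\varepsilon$ (real) and $b$ describe hopping within a row and between rows. The Hofstadter model has $\varepsilon=-2t_x\cos k_x$ and $b=t_y>0$, with anisotropy $\lambda=t_y/t_x$. We assume that $b$ has no zeros until the end of Sec. VI.

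Let $E_n(\mathbf k)$ be the ordered eigenvalues, $\psi^{(n)}$ the unit eigenvectors, and $P$ the projector on the lowest $r$ bands. The momentum distribution of these bands is

$$
\tilde n_r(\mathbf k)=P_{00}(\mathbf k)=\sum_{n\le r}I_n(\mathbf k),\qquad I_n=|\psi_0^{(n)}|^2=\tilde n_n-\tilde n_{n-1}. \tag{2}
$$

As in Ref. [4], a TOF image taken after a sudden release measures $\tilde n_r$. It is a ground-state image whenever bands $r$ and $r+1$ do not overlap in energy, as is always the case in the Hofstadter model.

We assume that gap $r$ is open, meaning $E_r(\mathbf k)<E_{r+1}(\mathbf k)$ for all $\mathbf k$. Its Chern number is

$$
c_r=\frac1{2\pi i\,q}\int_{[0,2\pi]^2}d^2k\;{\rm Tr}\,P[\partial_{k_x}P,\partial_{k_y}P]. \tag{3}
$$

The factor $1/q$ appears because the square covers the magnetic Brillouin zone $q$ times.

To remove the phases in Eq. (1), put $a_j=|b_j|$, $\Lambda_0=0$, $\Lambda_{j+1}-\Lambda_j=k_y+\arg b_j$, and $u_j=e^{i\Lambda_j}\psi_j$. The eigenvalue problem becomes

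$$
(Ju)_j\equiv\varepsilon_ju_j-a_ju_{j+1}-a_{j-1}u_{j-1}=Eu_j,\qquad u_{j+q}=e^{i\varphi}u_j, \tag{4}
$$

where $\varphi=qk_y+\sum_{j=0}^{q-1}\arg b_j$.

We use the following standard facts about periodic Jacobi operators [16]. At fixed $k_x$, each $E_n$ is even in $\varphi$. On $[0,\pi]$ it is strictly increasing for odd $n$ and strictly decreasing for even $n$. The interiors of different bands are disjoint.

Hence the top $E^-(k_x)$ of band $r$ and the bottom $E^+(k_x)$ of band $r+1$ are attained exactly where $e^{i\varphi}=(-1)^r$. Both are simple eigenvalues. We call this locus **the cut**. For each $k_x$ it contains $q$ values of $k_y$, which give the same intensities. When $b>0$ we may take it to be the line $k_y=\pi r/q$.

Along the cut we write $k$ for $k_x$. Choose either edge $E^\pm$, and let $u(k)$ be its normalized solution, taken real and analytic in $k$. Replacing $k$ by $k+K$ shifts the coefficients of Eq. (4) by one site. Since the eigenvalue is simple, $u_j(k+K)=\sigma u_{j+1}(k)$ with $\sigma=\pm1$, and $\sigma$ is constant by continuity. With $f=u_0$, this gives

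$$
u_j(k)=\sigma^jf(k+jK),\qquad I(k)=f(k)^2. \tag{5}
$$

Here $I$ is the profile of $I_{r+1}$ or $I_r$ along the cut.

The analytic function $f$ is not identically zero, and $f(k+2\pi)=\pm f(k)$. It therefore has finitely many zeros per period. The values $f(k)$ and $f(k+K)$ never vanish together, since Eq. (4) would then force $u=0$.

## III. Dark spots in the momentum distribution

A **dark spot** is a point $k_a\in[0,2\pi)$ at which $I$ vanishes to order $2,6,10,\dots$, so that $f$ changes sign. An ordinary zero is quadratic. Zeros of order $4,8,\dots$ are ignored. Let $N(k)$ be the number of dark spots in the open arc $(k,k+K)$ of the circle.

**Parity rule.** *For every model (1) in which $b$ has no zeros, every open gap $r$, and either of the two bands bordering that gap,*

$$
\boxed{\;c_r=\sigma\sum_a(-1)^{N(k_a)}\;} \tag{6}
$$

*The sign $\sigma$ satisfies*

$$
(q-2r)\,\sigma=\sum_{j=0}^{q-1}(-1)^{N(k+jK)} \tag{7}
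$$

*for any $k$ such that no $k+jK$ is a zero of $I$.*

The spots thus always determine $|c_r|$, and they determine its sign when $r\ne q/2$. This includes every open gap of the Hofstadter model, whose central gap is closed.

The exception at half filling cannot be removed in general. For $q=2$, replacing $b(k)$ by $b(k+\pi)$ conjugates $H(\mathbf k)$. This reverses $c_1$ and leaves every image unchanged.

Equation (6) forces at least $|c_r|$ points on the cut at which $\tilde n_{r+1}$ touches $\tilde n_r$. Only their positions matter. Multiplying $I$ by a smooth positive weight, such as a Wannier envelope or a nonuniform occupation of the band, has no effect on the count.

Since $I_1=\tilde n_1$ and $I_q=1-\tilde n_{q-1}$, one image suffices for $r=1$ and $r=q-1$. This covers all Hofstadter gaps at flux $1/3$ and $1/4$.

An example that can be solved by hand shows why the signs are needed. Take $\alpha=1/3$, $r=1$, $b=t_y$ and

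$$\varepsilon(k)=-2t\cos k-2t'\cos2k,\qquad t>0.$$

On the cut $u_{j+3}=-u_j$. A solution with $u_0=0$ exists exactly when $\varepsilon_1=\varepsilon_2$. It has $u_1=u_2$ and $E=\varepsilon_1-t_y$. On its orthogonal complement,

$$
J-E=\begin{pmatrix}\varepsilon_0-\varepsilon_1+t_y&-\sqrt2\,t_y\\-\sqrt2\,t_y&2t_y\end{pmatrix}.
$$

The solution belongs to the lowest band when this matrix is positive definite, that is, when $\varepsilon_0>\varepsilon_1$. Because $\varepsilon_0+\varepsilon_1+\varepsilon_2=0$, this means $\varepsilon(k)>0$. Near such a point, first-order perturbation theory gives $f\propto\varepsilon_1-\varepsilon_2$ with a nonzero coefficient.

Now $\varepsilon_1-\varepsilon_2=2\sqrt3\sin k\,(t-2t'\cos k)$. Its zeros are $0$, $\pi$ and $\pm k_0$, where $\cos k_0=t/2t'$. The values of $\varepsilon$ there are $-2(t+t')$, $2(t-t')$ and $2(t'^2-t^2)/t'$. The rule gives:

| Range | Dark spots | $N(k_a)$ | $\sigma$ | $c_1$ |
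|---|---|---|---|---|
| $t'<-t$ | $0,\ \pi$ | $0,0$ | $-1$ | $-2$ |
| $-t<t'<-t/2$ | $k_0,\ \pi,\ 2\pi-k_0$ | $2,1,0$ | $+1$ | $1$ |
| $-t/2\le t'<t$ | $\pi$ | $0$ | $+1$ | $1$ |
| $t'>t$ | $k_0,\ 2\pi-k_0$ | $0,0$ | $-1$ | $-2$ |

In the second row three spots give $1-1+1=1$, so an unsigned count would fail. Flux and filling are the same in all rows. They fix $c_r$ only through the congruence $pc_r\equiv r\pmod q$ [17], while the spots distinguish $c_1=1$ from $c_1=-2$.

## IV. Landau levels and Chern-dimers

We now relate the dark spots to the peaks of Ref. [4].

In the continuum limit, Landau level $m$ contributes a term proportional to $\chi_m(\xi)^2$ to the momentum distribution. Here $\chi_m$ is a normalized Hermite function and $\xi$ is $k_x$ times the magnetic length. The ladder relations give the telescoping sum

$$
\frac d{d\xi}\sum_{m<r}\chi_m^2=-\sqrt{2r}\,\chi_{r-1}\chi_r. \tag{8}
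$$

The second derivative is $-2r\chi_{r-1}^2<0$ at a zero of $\chi_r$, and $2r\chi_r^2>0$ at a zero of $\chi_{r-1}$. The $r$ peaks are therefore exactly the dark spots of the first empty level.

For large anisotropy, fix a Hofstadter gap $r\neq q/2$. Let $c$ solve $pc\equiv r\pmod q$ with $\ell=|c|<q/2$. We show that, as $\lambda\to\infty$, the profiles on the cut are

$$
\tilde n_r=\frac{r\mp\cos ck_x}{q}+O(\lambda^{-1}),\qquad I_{r+1}=\frac{1\pm\cos ck_x}{q}+O(\lambda^{-1}). \tag{9}
$$

For $\ell\ge2$, the integrated distribution is instead

$$
\int_0^{2\pi}\frac{dk_y}{2\pi}\,\tilde n_r=\frac rq+\frac A\lambda\cos k_x+O\!\left(\frac{\ln\lambda}{\lambda^2}\right),\qquad A>0. \tag{10}
$$

The error bounds also hold for the first two $k_x$ derivatives.

By Eq. (9), $I_{r+1}$ has exactly $\ell$ local minima. The parity rule and the congruence require at least $|c_r|\geq\ell$ zeros. Each minimum is therefore an exact dark spot, and the $\ell$ peaks of $\tilde n_r$ on the cut approach these spots.

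By Eq. (10), the integrated distribution has **exactly one** maximum for large $\lambda$. The form $r\pm\frac12\cos(c_rk_x)$ stated in Ref. [4] thus fails for the $k_y$ integral of the infinite lattice. That form is obtained if one averages only the two lines $qk_y=0$ and $qk_y=\pi$.

To derive Eqs. (9) and (10), we use the two-level reduction of Ref. [4] and keep track of its range in $k_y$. Set $t_y=1$. At $t_x=0$ the eigenvectors $|x\rangle$, $x\in\mathbb Z_q$, have components $q^{-1/2}e^{-ijKx}$ and energies $e_x=-2\cos(k_y-Kx)$. The perturbation is

$$-\lambda^{-1}\sum_x\left(e^{ik_x}|x-1\rangle\langle x|+{\rm h.c.}\right).$$

In this basis, every matrix element of the projector on $j=0$ equals $1/q$.

Put $\kappa=k_y-\pi r/q$, so that $|\kappa|\le\pi/q$ is one period of $\tilde n_r$. The unperturbed levels $r$ and $r+1$ meet only at $\kappa=0$, where they are $|0\rangle$ and $|c\rangle$. For $|\kappa|\ge\pi/2q$, regular perturbation theory applies to $P$.

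For $|\kappa|\le\pi/2q$, this pair is separated from all other levels. The Schrieffer–Wolff rotation [18] reduces it to a block $d_0+\mathbf d\cdot\boldsymbol\tau$, analytic in $(\lambda^{-1},k_x,\kappa)$, where $\boldsymbol\tau$ are the Pauli matrices. With $\hat{\mathbf d}=\mathbf d/|\mathbf d|$,

$$
\tilde n_r=B-\mathbf m\cdot\hat{\mathbf d},\qquad I_{r+1}=B'+\mathbf m\cdot\hat{\mathbf d}. \tag{11}
$$

The coefficients are analytic. At $\lambda=\infty$ they are $B=r/q$, $B'=1/q$ and $\mathbf m=(1/q,0,0)$.

Since $\ell<q/2$, a unique shortest path joins $x=0$ to $x=c$. Hence

$$d_x+id_y=\lambda^{-\ell}\left[g(\kappa)e^{-ick_x}+O(\lambda^{-1})\right].$$

The number $g(0)$ is, up to sign, a product of inverse energy denominators along the path, so it is real and nonzero.

The antiunitary map $\psi_j\mapsto e^{-2\pi ijr/q}\psi_j^*$ reverses $\kappa$ and exchanges $|0\rangle$ with $|c\rangle$. Thus $d_z$ is odd in $\kappa$, and

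$$d_z=2\sin(\pi r/q)\sin\kappa+O(|\kappa|/\lambda).$$

Setting $\kappa=0$ in Eq. (11) now gives Eq. (9).

These expansions also give $|\mathbf d|\ge{\rm const}\,(|\kappa|+\lambda^{-\ell})$. The $k_x$ derivatives of $d_{x,y}$ are $O(\lambda^{-\ell})$, and those of $d_z$ are $O(|\kappa|)$. Therefore

$$
\hat{\mathbf d}-(0,0,{\rm sgn}\,\kappa)=O\!\left(\frac{\lambda^{-\ell}}{|\kappa|+\lambda^{-\ell}}\right),
$$

with the same bound for two $k_x$ derivatives. Replacing $\hat{\mathbf d}$ by $(0,0,{\rm sgn}\,\kappa)$ changes the $k_y$ integral by only $O(\lambda^{-\ell}\ln\lambda)$.

After this replacement the integrand has a Taylor expansion in $1/\lambda$ that is uniform in $\kappa$. For $\ell\ge2$, its first-order term at each $\kappa\ne0$ agrees with ordinary perturbation theory:

$$
\frac{2\cos k_x}{q\lambda}\sum_{x\ {\rm filled}}\ \sum_{x'=x\pm1\ {\rm empty}}\frac1{e_{x'}-e_x}.
$$

The sum is positive. It is bounded because $0$ and $c$ are not neighbors. Integrating over $\kappa$ proves Eq. (10).

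## V. Effect of temperature, noise and pixel size

Measured images have no exact zeros. The count survives because it is a winding number. The curve $Z(k)=f(k+K)+if(k)$ avoids the origin and crosses the real axis exactly at the dark spots. The sense of each crossing is

$${\rm sgn}[f(k_a+0)f(k_a+K)]=(-1)^{N(k_a)},$$

where $k_a+0$ denotes a point just to the right of $k_a$. Hence

$$
\sum_a(-1)^{N(k_a)}=\frac1\pi\big[\arg Z\big]_0^{2\pi}. \tag{12}
$$

Sample the cut at $L$ pixels with spacing $\delta=2\pi/L$, and write $f_i=f(i\delta)$. Suppose that $|f''|\le M$, and that the measured amplitudes $y_i\ge0$ differ from $|f_i|$ by at most $\eta$. Set $\rho=M\delta^2+4\eta$.

Choose signs $s_i$, periodic or antiperiodic in $L$, such that $z_i=s_iy_i$ obeys

$$
|z_{i+1}-2z_i+z_{i-1}|\le\rho. \tag{13}
$$

Such a choice exists, because the signs of $f_i$ qualify. Let $z(k)$ be the linear interpolation of the $z_i$.

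**Stability.** *Suppose that for all $i$ and $k$,*

$$
\max(y_i,y_{i+1})>\rho+\eta,\qquad \max\big(|z(k)|,|z(k+K)|\big)>3\rho. \tag{14}
$$

*Then the sum in Eq. (6), evaluated on the sign changes of $z$, equals its exact value.*

To prove this, define $g_i^\pm=(f_i\pm s_i|f_i|)/2$. At each pixel one of these is $0$ and the other is $f_i$. Their second differences are bounded by $(M\delta^2+\rho+4\eta)/2=\rho$.

On any three consecutive pixels, one of $g^\pm$ vanishes at least twice. It is then bounded by $\rho$ on all three. If this held for $g^+$ on one triple and for $g^-$ on an adjacent triple, we would have $|f_i|\le\rho$ on their two common pixels. The first condition in Eq. (14) excludes this.

So the same one of $g^\pm$ is bounded by $\rho$ everywhere. Changing the overall sign of $f$ if necessary, we obtain

$$|z-f|\le2\rho+\eta+M\delta^2/8\le3\rho.$$

The functions $z$ and $f$ are both periodic or both antiperiodic, since otherwise $|z|\le3\rho$ everywhere. By the second condition in Eq. (14), the straight-line homotopy between their curves $Z$ avoids the origin. Equation (12) then gives the same count for both.

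For $r\ne q/2$, the overall sign is fixed by $pc_r\equiv r\pmod q$. Given $M$ and $\eta$, the conditions (14) can be checked on the data. If the zeros of $f$ are simple, then $\max(|f_i|,|f_{i+1}|)\geq{\rm const}\,\delta$ for small $\delta$. Both conditions then hold once $\delta$ and $\eta/\delta$ are small enough.

For the Hofstadter model, let $\Delta$ be the least distance along the cut from the chosen eigenvalue to the others. Differentiating Eq. (4) twice, with $\|J'\|,\|J''\|\le2t_x$, gives $\|u'\|\le2t_x/\Delta$ and

$$\|u''\|\le\frac{2t_x+8t_x\|u'\|}{\Delta}+\|u'\|^2.$$

One may therefore take $M=2t_x/\Delta+20t_x^2/\Delta^2$.

At temperature $T$, suppose both chemical potentials lie at least $\gamma$ from the spectrum. Since $\sum_nI_n=1$, each image changes by at most $e^{-\gamma/T}$. The thermal contribution to $\eta$ is then at most $\sqrt2\,e^{-\gamma/2T}$. Distortions from a trap or from interactions are tolerated when they fit within $\eta$, but we do not estimate them here.

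## VI. Nodes and the spectral projector

We now prove the parity rule. Interpolate the real sequence $u_j(k)$ linearly in $j$, and call the zeros of this interpolation *nodes*.

If $u_j=0$, Eq. (4) gives $u_{j-1}u_{j+1}<0$. Every node is therefore an isolated sign change. As $k$ varies, the nodes move continuously and are neither created nor destroyed. We label them in increasing order as $x_n(k)$, $n\in\mathbb Z$.

**Number of nodes.** Let $\zeta_{j+q}=(-1)^re^{i\varphi}\zeta_j$, so that the sequence $\zeta_ju_j$ has Bloch phase $\varphi$. Summation by parts over one period gives

$$
\langle\zeta u,(J-E)\zeta u\rangle=\sum_{j=0}^{q-1}a_j\,u_ju_{j+1}\,|\zeta_{j+1}-\zeta_j|^2. \tag{15}
$$

Choose $k$ with all $u_j\ne0$, and choose $\varphi$ off the cut. The map from $\zeta$ to its $q$ differences is then invertible, and exactly $r$ eigenvalues lie below $E=E^\pm$. By Sylvester's law of inertia, exactly $r$ of the products $u_ju_{j+1}$ in a period are negative. By continuity, $x_{n+r}=x_n+q$ for all $k$.

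Equation (5) gives

$$
{\rm sgn}(u_ju_{j+1})=\sigma(-1)^{N(k+jK)}. \tag{16}
$$

Summing over a period proves Eq. (7).

**Flow of nodes.** The set of nodes is $2\pi$-periodic in $k$, so

$$x_n(k+2\pi)=x_{n-D}(k)$$

for some integer $D$. This integer is the net number of nodes that cross site $0$ from right to left during one cycle.

A node sits on site $0$ exactly when $f(k)=0$. For nearby $k$ it lies in $(0,1)$ if $u_0u_1<0$, and in $(-1,0)$ if $u_0u_1>0$. It therefore crosses only when $f$ changes sign. It crosses to the left exactly when $u_0u_1>0$ just afterwards. By Eq. (16),

$$
D=\sigma\sum_a(-1)^{N(k_a)}. \tag{17}
$$

**The two edges have the same flow.** Let $u^\pm$ be the solutions at $E^\pm$. Their Wronskian $W_j=a_j(u^-_ju^+_{j+1}-u^-_{j+1}u^+_j)$ satisfies

$$W_j-W_{j-1}=-(E^+-E^-)\,u_j^-u_j^+.$$

On the bond $(j,j+1)$ it equals $a_j(u^-\partial_xu^+-u^+\partial_xu^-)$ for the interpolated functions.

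Suppose $u^+$ has no node strictly between two consecutive nodes of $u^-$, and take both functions positive there. Then $W\le0$ at the left end and $W\ge0$ at the right end. But the interval contains at least one site, and $W$ strictly decreases at each such site. This is a contradiction.

Both solutions have $r$ nodes per period, so their nodes strictly interlace for every $k$. They therefore have the same $D$.

**The flow equals the Chern number.** Take $u=u^-$. Let $w^{(n)}$ be the sequence equal to $|u_j|$ for $x_n<j<x_{n+1}$ and zero elsewhere. It is nonzero. It is continuous in $k$, because a site enters or leaves the interval only when $u$ vanishes on it. Define vectors in $\mathbb C^q$ by

$$
\Psi^{(n)}_j(\mathbf k)=\sum_{l\equiv j\ ({\rm mod}\ q)}e^{-i\Lambda_l}\,w_l^{(n)}.
$$

They are continuous in $\mathbf k$, periodic in $k_y$, and satisfy

$$
\Psi^{(n-r)}=e^{i\varphi}\Psi^{(n)},\qquad \Psi^{(n)}(k_x+2\pi,k_y)=\Psi^{(n-D)}(k_x,k_y). \tag{18}
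$$

The vectors $\Psi^{(1)},\dots,\Psi^{(r)}$ have disjoint supports, so they are linearly independent.

In the gauge of Eq. (4), any vector $v$ in their span has the form $\zeta u$, with $\zeta$ constant between consecutive nodes. In Eq. (15), only bonds with $u_ju_{j+1}<0$ can then contribute. Thus

$$\langle v,H(\mathbf k)v\rangle\le E^-\|v\|^2.$$

On the other hand, $Pv=0$ implies $\langle v,H(\mathbf k)v\rangle\ge E^+\|v\|^2$. Since $E^+>E^-$, the projector $P$ is injective on the span.

The vectors $P\Psi^{(1)},\dots,P\Psi^{(r)}$ therefore form a continuous basis of the filled bands over the cylinder $0\le k_x\le2\pi$. By Eq. (18), the bases at its two ends are related by a matrix with determinant $\pm e^{iD\varphi}$.

The Chern number over the full square, which is $qc_r$ by Eq. (3), equals the winding number of this determinant as $k_y$ runs from $0$ to $2\pi$. Since $\varphi$ advances by $2\pi q$, this winding number is $qD$. Hence $c_r=D$, and Eq. (17) proves Eq. (6).

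The congruence used earlier follows as well. By Eq. (5), $x_n(k+K)=x_{n+m}(k)-1$ for a fixed integer $m$. Iterating $q$ times gives $x_{n-pD}=x_{n+qm-r}$, so $pc_r=r-qm$.

**Vanishing inter-row hopping.** Suppose $b$ has a single zero per period. This happens on the triangular lattice, where the congruence does not select $c_r$ by a simple window condition [19]. At $q$ values of $k_x$ the ring (4) then opens into a chain, and the intensities become independent of $k_y$. The parity rule still holds provided $I$ does not vanish at these values.

Indeed, an open chain has a simple spectrum, and its eigenvectors are nonzero at both ends. So $f$ remains continuous, it is analytic near each of its zeros, and $Z$ still avoids the origin. Add to $b$ a small complex constant that removes its zero. This changes $f$ uniformly by a small amount. It preserves $c_r$, $\sigma$, the signs in Eq. (16) at a fixed admissible $k$, and the winding number (12). Equations (6) and (7) therefore carry over from the perturbed model.

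The dark spots thus encode the Chern number exactly, far beyond the two limits in which they coincide with peaks. Our proof requires rational flux, independent particles, and hopping that does not skip rows. Whether a comparable count exists at irrational flux or for fractional quantum Hall states remains open.
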